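# Power in High-Dimensional Testing Problems without Local Asymptotic Normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock and Preinerstorfer (2019) showed that, under a marginal local asymptotic normality (LAN) condition, every test of asymptotic size smaller than one can be improved by the power enhancement principle. This holds if the dimension diverges slowly, and at every rate if the models are nested. We determine exactly which dominated i.i.d. models have this property. We define an explicit effective dimension, which equals the number of parameters in regular models, and prove that their conclusion holds *if and only if* it diverges. No smoothness, contiguity or moment condition is imposed. For dependent data we characterize a stronger form of the conclusion, and this result contains the LAN theorem. For a prescribed growth rate we give a necessary and sufficient condition in a class that includes all dominated convex i.i.d. models, and we show that it cannot extend to all models.

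## 1 Introduction

A test is *asymptotically enhanceable* if some test of asymptotic size zero is consistent against a sequence of alternatives that the given test misses. The power enhancement principle of Fan et al. (2015) then combines the two into a better test. Kock and Preinerstorfer (2019), henceforth KP, proved that in high dimensions this is typically possible for every test. If the experiment is LAN for each fixed dimension, every test of asymptotic size smaller than one is enhanceable, provided that the dimension $d(n)$ diverges slowly enough (their Theorem 5.2). If the lower-dimensional experiments also embed into the higher-dimensional ones, the same holds for every diverging $d(n)$ (their Theorem 5.4). These conditions are only sufficient, which leaves two questions:

- In exactly which models is every test enhanceable?
- What decides the matter along a prescribed sequence $d(n)$, when the models are not nested or the parameter space is restricted?

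Our main result, Theorem 5.3, answers the first question for all dominated i.i.d. models. The conclusion of KP's Theorem 5.2 holds if and only if an effective dimension $D_d$ tends to infinity. For nested models, the same condition characterizes the conclusion of their Theorem 5.4. The result is a dichotomy. Either every test fails to beat its own size against some detectable sequence of alternatives, or there are arbitrarily slow rates at which unenhanceable tests of every level exist. Theorem 4.1 gives a less explicit criterion that allows arbitrary dependence.

Theorem 5.5 answers the second question for convex models and for Gaussian location models with star-shaped parameter spaces. For these models it settles the question, raised in KP's conclusion, of whether tests can be unenhanceable over restricted parameter spaces.

### 1.1 Asymptotic enhanceability in heavy-tailed regression models

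Consider i.i.d. observations from
$$y=x'\theta+u,\qquad u\sim N(0,1)\text{ independent of }x,\qquad \theta\in\mathbb R^d,\tag{1.1}$$
and the hypothesis $\theta=0$. Fix $\nu\in(0,2)$ and compare two designs:

- (A) The coordinates of $x$ are independent and $t_\nu$-distributed.
- (B) The vector $x$ has the standard multivariate $t_\nu$ distribution.

The designs have the same one-dimensional marginals, and both give nested models. Neither is LAN. The contiguity rate is $n^{1/\nu}$, and at that rate the largest summand of the log-likelihood ratio does not vanish.

Our results show that the two designs behave in opposite ways. Under (A), every test of asymptotic size smaller than one is enhanceable whenever $d(n)\to\infty$. Under (B), unenhanceable tests of every level exist however fast $d(n)$ grows. The reason is that the information sits in the few observations with extreme covariates. Under (A), different coordinates of $\theta$ affect different observations. Under (B), every direction inflates the variance of the same observations, so one statistic per scale sees them all.

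### 1.2 Related literature

The closest work is KP. Kock and Preinerstorfer (2023, 2024) later compared consistency sets of tests in sequence models, and Janssen (2000) obtained related limitations on local power. In Gaussian location models, Wei et al. (2019) studied testing against convex cones, including cones with dimension-free detection radii. Abdalla et al. (2026) bounded the detection radius of an arbitrary set of directions by a correlation functional, and showed sharpness under regularity conditions. In the Gaussian case our effective dimension also reduces to a measure of correlation between directions.

Criteria for the existence of tests against a fixed set of alternatives go back to Kraft (1955) and Le Cam and Schwartz (1960); see also Ermakov (2015) and Larsson et al. (2026). Enhanceability additionally requires a comparison, uniform in the dimension, with what is possible against each single alternative.

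Our proofs use several known ideas. Combining tests over Hellinger shells is due to Le Cam (1973) and Birgé (1983). The truncated second moment method is described in Ingster and Suslina (2003), and our truncation resembles the spread measures of Talagrand (2010). Conditioning on initial observations to make an exchangeable sequence nearly independent is the argument behind information-theoretic de Finetti theorems (Brandão and Harrow, 2017; Berta et al., 2023).

## 2 Framework

As in KP, consider a double array of experiments
$$(\Omega_{n,d},\mathcal A_{n,d},\{\mathbb P_{n,d,\theta}:\theta\in\Theta_d\}),\qquad n,d\in\mathbb N,$$
with expectations $\mathbb E_{n,d,\theta}$. Here $\Theta_d$ may be any set with a distinguished element $0$, and the null hypothesis is $\theta=0$. A test is a measurable function with values in $[0,1]$.

A *growth rate* is a non-decreasing unbounded sequence $d(n)$ in $\mathbb N$. A property holds *for all sufficiently slow rates* if there is a growth rate $r(n)$ such that it holds for every growth rate $d(n)\le r(n)$. Most of our results use the following assumption.

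**Assumption 1.** For all $n$ and $d$, $\mathbb P_{n,d,\theta}$ is the $n$-fold product $P_{d,\theta}^n$. For each $d$, the measures $P_{d,\theta}$ have densities $p_{d,\theta}$ with respect to a common $\sigma$-finite measure.

We drop the index $d$ when it is fixed, and we write $Qg=\int g\,dQ$. Total variation distance is $\mathrm{TV}(Q,P)=\sup_A|Q(A)-P(A)|$, and $\mathrm{KL}$ denotes Kullback–Leibler divergence. The squared Hellinger distance to the null is
$$h_d(\theta)=\int(\sqrt{p_{d,\theta}}-\sqrt{p_{d,0}})^2\in[0,2].$$
A *prior* is always a finitely supported probability measure.

## 3 Asymptotic enhanceability

Fix a growth rate. A sequence $\theta_n\in\Theta_{d(n)}$ is *distinguishable* if some sequence of tests of asymptotic size zero is consistent against it. Equivalently, $\mathrm{TV}(\mathbb P_{n,d(n),\theta_n},\mathbb P_{n,d(n),0})\to1$. The problem is *testable* if a distinguishable sequence exists. Under Assumption 1, the standard inequalities
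$$\tfrac12(1-h(\theta)/2)^{2n}\le 1-\mathrm{TV}(P_\theta^n,P_0^n)\le(1-h(\theta)/2)^n\tag{3.1}$$
show that $\theta_n$ is distinguishable if and only if $nh_{d(n)}(\theta_n)\to\infty$.

**Definition 3.1.** A sequence of tests $\varphi_n$ is *asymptotically enhanceable* if $\liminf_n\mathbb E_{n,d(n),\theta_n}\varphi_n<1$ for some distinguishable sequence $\theta_n$. It is *blind* if, for some distinguishable sequence $\theta_n$,
$$\liminf_{n\to\infty}\big(\mathbb E_{n,d(n),\theta_n}\varphi_n-\mathbb E_{n,d(n),0}\varphi_n\big)\le0.$$

The first notion is KP's. A blind sequence is enhanceable whenever its asymptotic size, $\limsup_n\mathbb E_{n,d(n),0}\varphi_n$, is smaller than one.

## 4 Main question

KP use LAN to find alternatives that are individually almost singular to the null, although their mixture is close to it. Define accordingly
$$b_{n,d}=\inf_\pi\max\Big\{\mathrm{TV}\Big(\int\mathbb P_{n,d,\theta}\,d\pi,\ \mathbb P_{n,d,0}\Big),\ \max_{\theta\in\operatorname{supp}\pi}\big[1-\mathrm{TV}(\mathbb P_{n,d,\theta},\mathbb P_{n,d,0})\big]\Big\},$$
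where $\pi$ ranges over priors on $\Theta_d$. Put $b_d=\liminf_n b_{n,d}$.

**Theorem 4.1.** *Consider any double array such that $\sup_\theta\mathrm{TV}(\mathbb P_{n,d,\theta},\mathbb P_{n,d,0})\to1$ as $n\to\infty$, for each sufficiently large fixed $d$. If $b_d\to0$, then for all sufficiently slow rates every sequence of tests is blind. If each experiment is dominated, the converse also holds.*

Marginal LAN implies both the first hypothesis and $b_d\to0$ (Section 7.1), so this contains KP's Theorem 5.2. No limit experiment is needed, and for each $d$ the mixtures need only exist along a subsequence of sample sizes.

However, $b_d$ involves mixtures on the whole sample, and the converse concerns blindness rather than enhanceability. The main question is therefore:

> *Which property of the distributions of a single observation makes every test of asymptotic size smaller than one enhanceable?*

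## 5 Asymptotic enhanceability in high dimensions

Assumption 1 is in force from now on. For $\varepsilon\in(0,2]$ let
$$S_d(\varepsilon)=\{\theta\in\Theta_d:\varepsilon/2<h_d(\theta)\le\varepsilon\},\qquad \mathcal F(\varepsilon)=\{g\text{ measurable}:|g|\le1,\ P_0g^2\le\varepsilon\}.$$
Let $\sigma_\theta$ denote the function $(p_\theta-2p_0)_+$ and also the measure with this density. For a prior $\pi$ on the shell $S_d(\varepsilon)$ put
$$v_0(\pi)=\sup_{g\in\mathcal F(\varepsilon)}\int\frac{(P_\theta g-P_0g)^2}{4\varepsilon h(\theta)}\,d\pi(\theta),$$
$$v_j(\pi)=(8\varepsilon)^{-j}\sup_A\Big[\int\sigma_\theta^j(A)\,d\pi(\theta)-2^jP_0^j(A)\Big],\qquad j\ge1.$$
Here $\sigma_\theta^j$ is the product measure, and $A$ ranges over measurable sets of $j$-tuples of observations. Let $v(\pi)=\sup_{j\ge0}v_j(\pi)$.

The term $v_0$ measures how well one sample mean detects the alternatives drawn from $\pi$. The term $v_j$ measures how often they produce a common pattern of $j$ observations in excess of the null. We always have $v_j\le4^{-j}$ for $j\ge1$, by (7.1) below.

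**Definition 5.1.** The *effective dimension at scale $\varepsilon$* is $D_d(\varepsilon)=\sup_\pi 1/v(\pi)$. The supremum is over priors on $S_d(\varepsilon)$, and it is $0$ if the shell is empty. The *effective dimension* is
$$D_d=\limsup_{\varepsilon\downarrow0}D_d(\varepsilon)$$
if $D_d(\varepsilon)<\infty$ for all $\varepsilon$. Otherwise $D_d=\infty$.

### 5.1 Examples

The claims in Examples 1, 2 and 4 are verified in Section 7.6.

**Example 1 (Regular models).** Let $\Theta_d\subseteq\mathbb R^d$ contain a neighborhood of $0$. Suppose that the model is $\mathbb L_2$-differentiable at $0$ with nonsingular information. Suppose also that uniformly consistent tests against $\{\|\theta\|\ge\delta\}$ exist for each $\delta>0$. These are the conditions of KP's Assumption 1. Then $D_d=d$.

In the Gaussian location model $N_d(\theta,I_d)$, with any parameter set containing $0$,
$$v(\pi)=\lambda_{\max}\Big(\int\frac{\theta\theta'}{\|\theta\|^2}\,d\pi\Big)+o(1)\quad\text{as }\varepsilon\downarrow0,\tag{5.1}$$
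uniformly in $d$ and $\pi$.

**Example 2 (Heavy-tailed regression).** In model (1.1), design (A) has $D_d\to\infty$. Design (B) has $\sup_{d,\varepsilon}D_d(\varepsilon)<\infty$.

### 5.2 Asymptotic enhanceability for slowly diverging $d(n)$

A single alternative in $S_d(\varepsilon)$ can be detected with about $1/\varepsilon$ observations. The key step is to show that the whole shell can be detected with a bounded multiple of this number exactly when $D_d(\varepsilon)$ is bounded.

**Proposition 5.2.** *There is an absolute constant $C$ such that the following hold for all $n$, $d$ and $\varepsilon\in(0,2]$.*

1. *Every prior $\pi$ on $S_d(\varepsilon)$ with $v(\pi)<1$ satisfies*
$$\mathrm{TV}\Big(\int P_\theta^n\,d\pi,\ P_0^n\Big)\le\frac{C\max(n\varepsilon,1)}{\sqrt{\log(1/v(\pi))}}.$$
2. *If $D_d(\varepsilon)\le K$ with $1\le K<\infty$, some test based on $n$ observations has size, and maximal type II error over $S_d(\varepsilon)$, at most $2\exp(-n\varepsilon/(CK^4))$.*

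We do not claim that the dependence on $v(\pi)$ and $K$ is optimal. What matters is that no other feature of the model enters. We can now state the main result.

**Theorem 5.3.** *Under Assumption 1 the following are equivalent.*

- *(a) $D_d\to\infty$ as $d\to\infty$.*
- *(b) For all sufficiently slow rates, every sequence of tests of asymptotic size smaller than one is asymptotically enhanceable.*
- *(c) For all sufficiently slow rates, every sequence of tests is blind.*

*If they fail, then below any given growth rate there is another along which, for every $\alpha>0$, an unenhanceable sequence of tests of asymptotic size at most $\alpha$ exists.*

One would like a similar criterion for each prescribed growth rate, with no further assumption. The next example shows the obstacle.

**Example 3.** Take the Gaussian location model with $d(n)=n$ and
$$\Theta_d=\{0\}\cup\{\sqrt{c\log(d)/d}\;e_i:1\le i\le d\},$$
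where the $e_i$ are the coordinate vectors. For $c=1/2$, the Gaussian calculation in Section 7.1 gives $b_{n,n}\to0$, so every test is blind by Lemma 7.2. For $c=3$, reject when some coordinate of $\sqrt n\bar X_n$ exceeds $\sqrt{2\log n}$. This test has size tending to zero and is uniformly consistent, so it is unenhanceable.

By sufficiency, passing from $c=1/2$ to $c=3$ amounts to taking six times as many observations. Hence no criterion that ignores constant factors in the sample size can decide enhanceability at a prescribed rate in all models.

### 5.3 Asymptotic enhanceability for any non-decreasing unbounded $d(n)$

Each of the following two assumptions removes this obstacle. The first is KP's embedding condition.

**Assumption 2 (Nesting).** For $d_1<d_2$ there is a map $F:\Theta_{d_1}\to\Theta_{d_2}$ with $F(0)=0$ such that, for every $n$, the families $(\mathbb P_{n,d_1,\theta})_\theta$ and $(\mathbb P_{n,d_2,F(\theta)})_\theta$ have the same set of power functions.

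**Corollary 5.4.** *Under Assumptions 1 and 2, $D_d\to\infty$ if and only if, for every growth rate, every sequence of tests of asymptotic size smaller than one is asymptotically enhanceable.*

The second assumption does not relate different dimensions. It says that signal strength can be exchanged for sample size.

**Assumption 3 (Dilution).** There are $c\in(0,1)$ and maps $T=T_d:\Theta_d\to\Theta_d$ such that, for every $d$:

1. For every $\theta$, $h_d(T\theta)\ge c\,h_d(\theta)$, and $h_d(T^j\theta)\to0$ as $j\to\infty$.
2. For every $m$ and every test $\varphi$ based on $2m$ observations, there is a test $\varphi'$ based on $m$ observations with no larger size and with $\mathbb E_{m,d,\theta}\varphi'\ge\mathbb E_{2m,d,T\theta}\varphi-2/m$ for all $\theta$.

This holds whenever $\{P_{d,\theta}\}$ is convex, or merely star-shaped about $P_{d,0}$. It also holds in Gaussian location models with $\Theta_d$ star-shaped about $0$ (Section 7.5).

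**Theorem 5.5.** *Let Assumption 1 hold, and fix a growth rate along which the problem is testable. Consider the condition*
$$\limsup_{n\to\infty}D_{d(n)}(R/n)=\infty\quad\text{for an unbounded set of }R>0.\tag{5.2}$$

1. *If (5.2) holds, every sequence of tests is blind.*
2. *If $\limsup_n\sup_\varepsilon D_{d(n)}(\varepsilon)<\infty$, then for every $\alpha>0$ there is an unenhanceable sequence of tests of asymptotic size at most $\alpha$.*
3. *Under Assumption 3, the conclusion of Part 2 holds whenever (5.2) fails. Thus every sequence of tests of asymptotic size smaller than one is enhanceable if and only if (5.2) holds.*

Both designs in Section 1.1 satisfy Assumption 2, by the sufficiency argument that KP give for random covariates with consistent marginals. The claims made there therefore follow from Example 2, Corollary 5.4 and Part 2. Combining Part 3 with (5.1) gives an eigenvalue criterion for star-shaped Gaussian parameter spaces.

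**Example 4 (One contaminated cell).** Let $P_{d,0}$ be uniform on $\{1,\dots,d\}$. Let the alternatives be $(1-t)P_{d,0}+t\delta_i$, for $t\in(0,1]$ and $i\le d$. Then every test of asymptotic size smaller than one is enhanceable if and only if
$$\liminf_{n\to\infty}\frac{\log d(n)}{\log n}\le1.$$
Thus faster growth can restore unenhanceable tests in a problem that remains testable. The example also shows that Theorem 5.5 fails if $v$ is defined using only finitely many of the $v_j$.

## 6 Conclusion

For dominated i.i.d. models, divergence of the effective dimension is the exact condition behind KP's impossibility theorem. It agrees with divergence of the number of parameters in regular models. In non-regular models either outcome is possible, even within linear regression. For prescribed growth rates the criterion is exact under dilution, and Example 3 shows that some such restriction is necessary. For dependent data, Theorem 4.1 characterizes blindness, but we have no counterpart of the explicit formula in Definition 5.1.

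## 7 Appendix

We use the following minimax theorem, due to Le Cam and published in Kraft (1955). The optimum is attained because the set of tests is weak-$*$ compact.

**Lemma 7.1.** *Let $Q_0$ and $\{Q_\theta:\theta\in U\}$ be dominated probability measures. If $\mathrm{TV}(\int Q_\theta\,d\pi,Q_0)\ge\gamma$ for every prior $\pi$ on $U$, then some test $\psi$ satisfies $Q_\theta\psi-Q_0\psi\ge\gamma$ for all $\theta\in U$.*

### 7.1 Proof of Theorem 4.1

**Lemma 7.2.** *If the problem is testable along $d(n)$ and $\liminf_n b_{n,d(n)}=0$, then every sequence of tests is blind.*

*Proof.* Along a subsequence, choose priors for which both terms in the definition of $b_{n,d(n)}$ tend to zero. Let $\theta_n$ minimize the power of the given test over the support of the prior. This power is at most the average power, which is at most the size plus $o(1)$. Off the subsequence, take $\theta_n$ from any distinguishable sequence. The resulting sequence is distinguishable. ∎

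*Sufficiency.* Let the first hypothesis hold for $d\ge d_0$. Choose $n_1<n_2<\cdots$ such that, for every $i$ and every $d_0\le d\le i$:

- $\sup_\theta\mathrm{TV}(\mathbb P_{n,d,\theta},\mathbb P_{n,d,0})>1-1/i$ for all $n\ge n_i$;
- the interval $[n_i,n_{i+1})$ contains an $n$ with $b_{n,d}\le b_d+1/i$.

Put $r(n)=\lceil\sqrt i\,\rceil$ on $[n_i,n_{i+1})$, and $r(n)=1$ for $n<n_1$. Let $d(n)\le r(n)$ be a growth rate. The first property gives testability. Moreover, $d(\cdot)$ is constant on infinitely many of the intervals, since otherwise $d(n_i)\ge i-O(1)$. The second property and $b_d\to0$ then give $\liminf_n b_{n,d(n)}=0$, and Lemma 7.2 applies.

*Necessity.* Suppose $b_d>\delta>0$ for infinitely many $d$. Below any growth rate we can choose another with $b_{n,d(n)}>\delta$ eventually, by passing slowly through these values of $d$. Let $U_n$ be the set of parameters whose distribution is at total variation distance at least $1-\delta$ from the null. Every mixture over $U_n$ is then at distance more than $\delta$ from the null. Lemma 7.1 gives tests whose power exceeds their size by at least $\delta$ on $U_n$. Every distinguishable sequence eventually lies in $U_n$, so these tests are not blind. ∎

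*Marginal LAN implies the hypotheses.* This is essentially the Gaussian calculation in KP's Section 1.1. Let $s_n$ be the LAN rate and $\mathsf I_d$ the positive definite information matrix. Choose $u_1,\dots,u_d$ orthonormal with respect to $\mathsf I_d$. Under the null, the likelihood ratios at $a u_i/s_n$ converge jointly in law to $\exp(aZ_i-a^2/2)$, where the $Z_i$ are independent standard normal.

Total variation distances converge too, because $\mathrm{TV}(Q,P)=P(1-dQ/dP)_+$, with $dQ/dP$ the density of the absolutely continuous part. Each alternative has limiting distance $1-2\Phi(-a/2)$ from the null, and letting $a\to\infty$ gives the first hypothesis. The average of the limiting likelihood ratios has mean one and variance $(e^{a^2}-1)/d$. Taking $a^2=\frac12\log d$ gives $b_d\le\max\{d^{-1/4},2\Phi(-a/2)\}\to0$.

### 7.2 Proof of Part 1 of Proposition 5.2

Write $P=P_0$, $p=p_0$ and $w_\theta=\min(p_\theta,2p)$, so that $p_\theta=w_\theta+\sigma_\theta$. Integrals with $p$ in the denominator are taken over $\{p>0\}$. Pointwise,
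$$\sigma_\theta\le2(\sqrt{p_\theta}-\sqrt p)^2,\qquad (w_\theta-p)^2\le6p(\sqrt{p_\theta}-\sqrt p)^2.$$
Hence, for $\theta\in S_d(\varepsilon)$,
$$\int\sigma_\theta\le2\varepsilon,\qquad\int w_\theta^2/p\le1+6\varepsilon.\tag{7.1}$$
We also use the identity
$$P_\theta g-Pg=2\int g\sqrt p\,(\sqrt{p_\theta}-\sqrt p)+\int g\,(\sqrt{p_\theta}-\sqrt p)^2.\tag{7.2}$$
For $g\in\mathcal F(\varepsilon)$, the Cauchy–Schwarz and triangle inequalities give
$$|P_\theta g-Pg|\le3\sqrt{\varepsilon h(\theta)},\qquad P_\theta g^2\le4\varepsilon.\tag{7.3}$$

Let $M_n=\int P_\theta^n\,d\pi$ and $v=v(\pi)$. The distance $\mathrm{TV}(M_n,P^n)$ is non-decreasing in $n$. At the cost of a factor $3$ in $C$, we may therefore assume $R:=n\varepsilon\ge1$. It suffices to find an absolute constant $C_0$ such that, for $\delta\in(0,1/4)$,
$$\log(1/v)\ge C_0R^2/\delta^2\quad\Longrightarrow\quad\mathrm{TV}(M_n,P^n)\le4\delta.\tag{7.4}$$
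Assume the left side. Put $k=\lceil23R/\delta^2\rceil$ and $N=2kn$, so that $2\le N\varepsilon\le48R^2/\delta^2$.

#### Step 1: Truncating a longer sample

Let $f_j=\int\sigma_\theta^{\otimes j}\,d\pi$ and $A_j=\{f_j>4^jp^{\otimes j}\}$. The set $A_j$ is symmetric, and $2^jP^j(A_j)\le\frac12\int_{A_j}f_j$. The definition of $v_j$ and (7.1) give
$$\int_{A_j}f_j\le2v(8\varepsilon)^j,\qquad\int_{A_j^c}f_j^2/p^{\otimes j}\le(8\varepsilon)^j.\tag{7.5}$$

For $I\subseteq\{1,\dots,N\}$, let $\chi_I(x)$ be the indicator that $x_J\notin A_{|J|}$ for every nonempty $J\subseteq I$. Define a symmetric measure $M'\le M_N$ by the density
$$m'(x)=\int\sum_I\chi_I(x)\prod_{i\in I}\sigma_\theta(x_i)\prod_{i\notin I}w_\theta(x_i)\,d\pi(\theta).$$
Without the factors $\chi_I$ this would be the density of $M_N$. To bound the removed mass $\tau$, take a union bound over $J$ and sum over $I\supseteq J$. The coordinates outside $J$ then have density $p_\theta$ and integrate to one. Thus
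$$\tau\le\sum_{j=1}^N\binom Nj\int_{A_j}f_j\le2ve^{8N\varepsilon}\le2v\exp(384R^2/\delta^2).\tag{7.6}$$
For large $C_0$ we have $\tau\le\delta$. Also $M'\ll P^N$. Indeed, if $p(x_i)=0$, then $w_\theta(x_i)=0$, and $\sigma_\theta(x_i)>0$ for some $\theta\in\operatorname{supp}\pi$ forces $x_i\in A_1$.

Expand $\int(m')^2/p^{\otimes N}$ as a sum over pairs $I,I'$ and an average over pairs $\theta,\theta'$. With $J=I\cap I'$, bound $\chi_I\chi_{I'}$ by the indicator of $x_J\notin A_{|J|}$, or by $1$ if $J$ is empty. Then:

- Each coordinate outside $I\cup I'$ contributes at most $1+6\varepsilon$, by (7.1) and Cauchy–Schwarz.
- Each coordinate in exactly one of $I,I'$ contributes at most $4\varepsilon$, by (7.1) and $w_\theta\le2p$.
- After averaging over $\theta,\theta'$, the coordinates in $J$ contribute at most $(8\varepsilon)^{|J|}$, by (7.5).

The sum is therefore at most $(1+22\varepsilon)^N$. By Jensen's inequality, the exchangeable probability measure $\widetilde M=M'/(1-\tau)$ satisfies
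$$\mathrm{KL}(\widetilde M\|P^N)\le22N\varepsilon+\log4\le23N\varepsilon.\tag{7.7}$$
Moreover, $\mathrm{TV}(\widetilde M,M_N)\le\tau$.

#### Step 2: Passing to alternatives of bounded average divergence

Let $(X_1,\dots,X_N)\sim\widetilde M$. For $0\le j<N$, let $G_j$ be the conditional law of $X_{j+1}$ given $X_1,\dots,X_j$, defined through densities. Put $a_j=E\,\mathrm{KL}(G_j\|P)$.

Exchangeability gives $G_j=E[G_{j+1}\mid X_1,\dots,X_j]$, so $a_j$ is non-decreasing by convexity. The chain rule and (7.7) give $\sum_{j<N}a_j\le46kn\varepsilon$, and hence $a_{kn}\le46\varepsilon$. Consequently some $j\in\{0,n,\dots,(k-1)n\}$ satisfies $a_{j+n}-a_j\le46\varepsilon/k$. Fix this $j$ and put $G=G_j$.

Let $\Gamma$ be the conditional law of $(X_{j+1},\dots,X_{j+n})$ given $X_1,\dots,X_j$. All its marginals equal $G$, so
$$E\,\mathrm{KL}(\Gamma\|G^n)=E\,\mathrm{KL}(\Gamma\|P^n)-na_j=\sum_{i=0}^{n-1}(a_{j+i}-a_j)\le\frac{46R}{k}\le2\delta^2.$$
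Using Pinsker's inequality, we obtain
$$\mathrm{TV}(M_n,E\,G^n)\le\tau+\delta\le2\delta,\qquad E\,\mathrm{KL}(G\|P)\le46\varepsilon.\tag{7.8}$$

Next we show that $G$, like the original alternatives, nearly preserves the mean of each fixed $g\in\mathcal F(\varepsilon)$. Let $\xi=\operatorname{sign}(Gg-Pg)$. This is a function of $X_1,\dots,X_j$, which we set to zero where their $\widetilde M$-density vanishes. Let $Z=n^{-1}\sum_{i=j+1}^{j+n}g(X_i)-Pg$. Then $E|Gg-Pg|=\widetilde M(\xi Z)$.

Under each $P_\theta^N$ the variables $\xi$ and $Z$ are independent. The definition of $v_0$ and (7.3) therefore give
$$|M_N(\xi Z)|\le\int|P_\theta g-Pg|\,d\pi\le2\varepsilon\sqrt v,\qquad M_NZ^2\le9\varepsilon^2+4\varepsilon/n\le13\varepsilon^2.$$
By Cauchy–Schwarz, $|(M_N-M')(\xi Z)|\le4\varepsilon\sqrt\tau$. Since $1-\tau\ge1/2$,
$$E|Gg-Pg|\le\eta\varepsilon\quad\text{for all }g\in\mathcal F(\varepsilon),\qquad\eta:=4\sqrt v+8\sqrt\tau.\tag{7.9}$$

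#### Step 3: A second moment bound for the new mixture

Let $\ell=dG/dP$, $L(x)=\prod_{i=1}^n\ell(x_i)$ and $B=\exp(1+92R/\delta^2)$. Put
$$\bar L(x)=L(x)\,\mathbf 1\Big\{L(x)\le B,\ \max_i\ell(x_i)\le B\Big\},\qquad Y(x)=E\bar L(x),$$
where $E$ averages over $G$. The function $t\log t-t+1$ is nonnegative, and it exceeds $t(\log B-1)$ for $t>B$. Hence both $G^n(L>B)$ and $nG(\ell>B)$ are at most $n\,\mathrm{KL}(G\|P)/(\log B-1)$. By (7.8), $P^nY\ge1-\delta^2$.

Let $G'$ be an independent copy of $G$, with corresponding $\ell'$ and $\bar L'$. Put $f=\min(\ell',B)-1$ and $\Delta=|Gf-Pf|$. Because $Pf\le0$,
$$P^n(\bar L\bar L')\le\min\{B,(1+Gf)^n\}\le\min\{B,e^{n\Delta}\}\le1+Bn\Delta.$$
Let $\kappa=\mathrm{KL}(G'\|P)$. We have $|f|\le B$ and $Pf^2\le4B\,P(\sqrt{\ell'}-1)^2\le4B\kappa$. Thus $f/[B(1+\kappa/\varepsilon)]$ belongs to $\mathcal F(\varepsilon)$. Applying (7.9) conditionally on $G'$, and then (7.8), gives $E\Delta\le47B\eta\varepsilon$. Therefore
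$$P^n(Y-1)^2\le2\delta^2+47B^2R\eta.$$

By (7.6) and the definitions of $B$ and $\eta$, the last term is at most $2\delta^2$ if $C_0$ is a sufficiently large absolute constant. Since $Y\le EL$,
$$\mathrm{TV}(E\,G^n,P^n)=P^n(1-EL)_+\le P^n|1-Y|\le2\delta.$$
Together with (7.8), this proves (7.4). ∎

### 7.3 Proof of Part 2 of Proposition 5.2

We may assume that the shell is nonempty. Let $m=\lceil1000K^2/\varepsilon\rceil$ and $\gamma=1/(20K)$. We claim that every prior $\pi$ on the shell satisfies $\mathrm{TV}(\int P_\theta^m\,d\pi,P^m)\ge\gamma$. Since $v(\pi)\ge1/K$, there is a $j\ge0$ with $v_j(\pi)>1/(2K)$.

*Case $j=0$.* Choose $g$ for which the integral defining $v_0$ exceeds $1/(2K)$. By (7.3) the integrand is at most $9/4$. It is therefore at least $1/(4K)$ on a set $U$ with $\pi(U)\ge1/(9K)$. On $U$ we have $|P_\theta g-Pg|\ge\varepsilon/\sqrt{2K}$.

Reject if the sample mean of $g$ differs from $Pg$ by at least $\varepsilon/\sqrt{8K}$. By (7.3) and Chebyshev's inequality, the size is at most $0.008/K$ and the power on $U$ is at least $0.968$. The average power thus exceeds the size by at least $0.968/(9K)-0.008/K\ge\gamma$.

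*Case $j\ge1$.* Since $v_j\le4^{-j}$, we have $j\le K\le m$. Choose $A$ for which the expression defining $v_j$ exceeds $1/(2K)$. Retain each observation independently with probability $\rho=j/(4m\varepsilon)\le1$. Reject if some $j$ retained observations, in their original order, form a point of $A$. The size is at most $\binom mj\rho^jP^j(A)$.

Under $P_\theta$, label each observation according to whether it comes from $\sigma_\theta$ or from $w_\theta$. Let $s=\int\sigma_\theta$, so that $\rho s\le j/(2m)\le1/2$. The test rejects if exactly $j$ retained observations come from $\sigma_\theta$ and they form a point of $A$. Its power is therefore at least
$$\binom mj\rho^j\sigma_\theta^j(A)(1-\rho s)^{m-j}\ge\binom mj\rho^j2^{-j}\sigma_\theta^j(A),$$
where we used $1-t\ge4^{-t}$ on $[0,1/2]$. Since $\binom mj\rho^j\ge(4\varepsilon)^{-j}$, the average power exceeds the size by at least $1/(2K)$. This proves the claim.

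Lemma 7.1 now gives one test $\psi$, based on $m$ observations, whose power exceeds its size by at least $\gamma$ throughout the shell. For $n\ge m$, apply $\psi$ to $\lfloor n/m\rfloor$ disjoint blocks, and reject if the average exceeds $P^m\psi+\gamma/2$. By Hoeffding's inequality, both errors are at most
$$\exp(-\lfloor n/m\rfloor\gamma^2/2)\le2\exp(-n\gamma^2/(2m)).$$
For $n<m$ the right side exceeds one, so any test will do. Finally, $m\le1002K^2/\varepsilon$. ∎

### 7.4 Proofs of Theorem 5.3, Corollary 5.4 and Theorem 5.5

By Part 1 of Proposition 5.2 and (3.1), if $D_d(\varepsilon)>K>1$ then
$$b_{n,d}\le\max\Big\{\frac{C\max(n\varepsilon,1)}{\sqrt{\log K}},\ e^{-n\varepsilon/4}\Big\}.\tag{7.10}$$

*Proof of Theorem 5.3.* Assume (a). For large $d$ some shell is nonempty, so the first hypothesis of Theorem 4.1 holds. Choose $K_d\to\infty$ with $1<K_d<D_d$ for large $d$, and put $R_d=(\log K_d)^{1/4}$.

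If $D_d(\varepsilon)=\infty$ for some $\varepsilon$, then (7.10) gives $b_{n,d}\le e^{-n\varepsilon/4}$, so $b_d=0$. Otherwise $D_d(\varepsilon)>K_d$ for arbitrarily small $\varepsilon$. Taking $n=\lceil R_d/\varepsilon\rceil$ in (7.10) gives
$$b_d\le\max\{C(R_d+2)/R_d^2,\ e^{-R_d/4}\}.$$
Hence $b_d\to0$, and Theorem 4.1 yields (c). Statement (c) implies (b), as noted in Section 3.

Now suppose that (a) fails. Then there is a finite $K\ge1$ with $D_d<K$ for infinitely many $d$. Put $\varepsilon_i=2^{1-i}$ for $i\ge0$. For each such $d$, all the numbers $D_d(\varepsilon_i)$ are finite, and all but finitely many are at most $K$. Part 2 of Proposition 5.2 gives tests $\psi_{n,d,i}$ whose size, and type II error on $S_d(\varepsilon_i)$, are at most
$$2\exp(-n\varepsilon_i/(CK^4))+e_{n,d,i}.$$
Here $e_{n,d,i}\ge0$ accounts for the finitely many exceptional scales, so $\sum_ie_{n,d,i}\to0$ for fixed $d$.

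Below the given growth rate, choose $d(n)$ passing through these dimensions so slowly that $e_n:=\sum_ie_{n,d(n),i}\to0$. Define
$$\varphi_n=\min\Big\{1,\sum_{i:\,n\varepsilon_i\ge R}\psi_{n,d(n),i}\Big\}.\tag{7.11}$$
Its asymptotic size is at most $2\sum_{l\ge0}\exp(-2^lR/(CK^4))$, which is below $\alpha$ for large $R$. If $nh_{d(n)}(\theta)\ge R$, its type II error at $\theta$ is at most $2\exp(-nh_{d(n)}(\theta)/(CK^4))+e_n$. So $\varphi_n$ is consistent against every distinguishable sequence. This proves the last assertion and shows that (b) fails. ∎

*Proof of Corollary 5.4.* If every such test is enhanceable at every rate, then (b) holds, and so $D_d\to\infty$. Conversely, assume $D_d\to\infty$, and let $r(n)$ be the bounding rate in (c). We use KP's transfer argument. Given tests $\varphi_n$ in dimension $d(n)$, Assumption 2 gives tests in dimension $\min\{d(n),r(n)\}$ with the same power function on the embedded model. These are blind, because of some distinguishable sequence $\theta_n$. By Assumption 2, the image of $\theta_n$ is distinguishable in dimension $d(n)$. Hence $\varphi_n$ is blind. ∎

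*Proof of Theorem 5.5.* For each $R$ as in (5.2), inequality (7.10) gives $\liminf_n b_{n,d(n)}\le e^{-R/4}$. Lemma 7.2 then proves Part 1. Part 2 follows from construction (7.11) with $e_n=0$.

For Part 3, suppose that (5.2) fails. Choose $R$ such that $\limsup_nD_{d(n)}(R'/n)<\infty$ for all $R'\ge R$. The set
$$U_n=\{\theta:R<nh_{d(n)}(\theta)\le R/c\}$$
is covered by the shells $S_{d(n)}(2^iR/n)$ with $1\le i\le l:=\lceil\log_2(1/c)\rceil$. Take the maximum of the corresponding tests from Proposition 5.2, each based on $2^jn$ observations. For large $n$ and all $j\ge0$, the resulting test $\psi_{n,j}$ has size, and type II error on $U_n$, at most $2l\exp(-a2^j)$. The constant $a>0$ does not depend on $n$ or $j$.

Applying Assumption 3 a total of $j$ times gives a test $\varphi_{n,j}$ based on $n$ observations, with no larger size, such that
$$\mathbb E_{n,d(n),\theta}\varphi_{n,j}\ge\mathbb E_{2^jn,d(n),T^j\theta}\psi_{n,j}-4/n.$$
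For a large fixed $j_0$, the test $\varphi_n=\min\{1,\sum_{j\ge j_0}\varphi_{n,j}\}$ has size at most $\alpha$.

Let $nh_{d(n)}(\theta_n)\to\infty$, and let $j_n$ be the first $j$ with $nh_{d(n)}(T^j\theta_n)\le R/c$. By the first part of Assumption 3, $j_n$ is finite, $j_n\to\infty$, and eventually $T^{j_n}\theta_n\in U_n$. The power of $\varphi_n$ at $\theta_n$ is then at least $1-2l\exp(-a2^{j_n})-4/n\to1$. ∎

### 7.5 Verification of Assumption 3

*Star-shaped sets of distributions.* Choose $T\theta$ with $P_{T\theta}=(3P_0+P_\theta)/4$. Pointwise,
$$|\sqrt{p_{T\theta}}-\sqrt{p_0}|=\frac{|p_\theta-p_0|}{4(\sqrt{p_{T\theta}}+\sqrt{p_0})}\ge\frac{|\sqrt{p_\theta}-\sqrt{p_0}|}{8},$$
so $c=1/64$ works. Also $h(T^j\theta)\le2\cdot4^{-j}$.

Given $m$ observations, fill $2m$ positions as follows. At each position, independently with probability $1/4$, use the next unused observation. Otherwise, or if none is left, use a fresh draw from $P_0$. Under the null the result has law $P_0^{2m}$. Under $\theta$, its law is within
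$$\Pr(\mathrm{Bin}(2m,1/4)>m)\le3/(2m)$$
of $P_{T\theta}^{2m}$ in total variation. Apply $\varphi$ and average over the auxiliary randomness to obtain $\varphi'$.

*Gaussian location models.* Take $T\theta=\theta/\sqrt2$. Since $h(\theta)=2(1-e^{-\|\theta\|^2/8})$, concavity in $\|\theta\|^2$ gives $c=1/2$. If $X\sim N_d(\theta,I_d)$ and $Z\sim N_d(0,I_d)$ are independent, then $(X+Z)/\sqrt2$ and $(X-Z)/\sqrt2$ are independent with law $N_d(T\theta,I_d)$.

### 7.6 Verification of the examples

**Example 1.** Uniformly consistent tests force $h$ to be bounded away from zero on $\{\|\theta\|\ge\delta\}$. Hence the shells shrink to $0$ as $\varepsilon\downarrow0$. By differentiability, uniformly on the shell,
$$\sqrt{p_\theta}-\sqrt p=\sqrt{h(\theta)}\,(s_\theta\sqrt p+r_\theta),\qquad\|r_\theta\|_2=o(1),$$
where $s_\theta$ is a unit vector in the $d$-dimensional score space $\mathcal S\subset L^2(P)$. The squares of these unit vectors are uniformly integrable. Thus $\int_A(\sqrt{p_\theta}-\sqrt p)^2=o(\varepsilon)$ whenever $P(A)\to0$.

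Taking $A=\{p_\theta>2p\}$ gives $\int\sigma_\theta=o(\varepsilon)$, so $\sup_{j\ge1}v_j=o(1)$. Taking $A=\{|g|>\varepsilon^{1/4}\}$ shows that the last term of (7.2) is $o(\varepsilon)$, uniformly over $\mathcal F(\varepsilon)$. Therefore
$$\frac{P_\theta g-Pg}{2\sqrt{\varepsilon h(\theta)}}=P(s_\theta\,g/\sqrt\varepsilon)+o(1).$$
The functions $g/\sqrt\varepsilon$ lie in the unit ball of $L^2(P)$. By truncation, they approximate the unit vectors of $\mathcal S$ uniformly. Consequently, uniformly in $\pi$,
$$v(\pi)=\sup_{s\in\mathcal S,\ Ps^2=1}\int[P(ss_\theta)]^2\,d\pi+o(1).$$

The supremum is the largest eigenvalue of an operator of trace one, so it is at least $1/d$. It equals $1/d$ for the uniform prior on the points $\sqrt{3\varepsilon}\,u_i$, where the $u_i$ are orthonormal for the information matrix. These points lie in the shell for small $\varepsilon$. Hence $D_d(\varepsilon)\to d$.

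Each fixed shell is bounded away from $\theta=0$, and so admits uniformly consistent tests. Part 1 of Proposition 5.2 then forces $D_d(\varepsilon)<\infty$. Thus $D_d=d$.

In the Gaussian model, $s_\theta(x)=\theta'x/\|\theta\|$ is standard normal, and $\|r_\theta\|_2$ depends only on $\|\theta\|$. The same argument is therefore uniform in $d$, which gives (5.1).

**Example 2, design (A).** Let $\pi$ be uniform on $\theta_i=te_i$, $i\le d$, and let $\varepsilon=h(\theta_i)$. Put $z_i=tx_i$. As $t\downarrow0$, the density of $z_i$, multiplied by $t^{-\nu}$, increases to a constant multiple of $|z|^{-1-\nu}$. With $\phi$ the standard normal density, the function
$$(\sqrt{\phi(y-z)}-\sqrt{\phi(y)})^2\,|z|^{-1-\nu}$$
is integrable on $\mathbb R^2$, because $0<\nu<2$. Hence $t^{-\nu}h(te_i)$ increases to a constant $c_1\in(0,\infty)$.

Fix $\gamma\in(0,1)$. By the same convergence there is an $m$, independent of $d$, such that for each $d$ and all sufficiently small $t$ the disjoint sets
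$$B_i=\{1/m<|z_i|\le m,\ |y|\le m,\ \max_{l\ne i}|z_l|\le1/m\}$$
satisfy $\int_{B_i^c}(\sqrt{p_{\theta_i}}-\sqrt p)^2\le\gamma\varepsilon$. On $B_i$ we have $p_{\theta_i}\le Lp$, where $L=e^{m^2}$. Splitting the integral over $B_i$ and $B_i^c$ gives, for $g\in\mathcal F(\varepsilon)$,
$$|P_{\theta_i}g-Pg|\le2\sqrt{L\varepsilon\,P(g^2\mathbf 1_{B_i})}+3\varepsilon\sqrt\gamma.$$
By disjointness, $v_0\le2L/d+5\gamma$.

The average of the restrictions of $\sigma_{\theta_i}^j$ to $B_i^j$ is at most $(L^j/d)P^j$. The remaining mass is at most $j\gamma(2\varepsilon)^j$. So $v_j\le\gamma$ if $L^j\le d$, and $v_j\le4^{-j}\le4^{-\log d/\log L}$ otherwise. Hence $\liminf_dD_d\ge1/(5\gamma)$. Since $\gamma$ was arbitrary, $D_d\to\infty$.

**Example 2, design (B).** Write $x=\rho z$, where $z\sim N_d(0,I_d)$ and $\nu/\rho^2\sim\chi^2_\nu$ are independent. Since $x'\theta/\|\theta\|$ is $t_\nu$-distributed, the calculation above gives $h(\theta)\le c_1\|\theta\|^\nu$.

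Choose $r$ with $\Pr(\rho\ge r)=\varepsilon/4$. Because $\Pr(\rho\ge r)$ is asymptotic to a constant multiple of $r^{-\nu}$, we have $r\ge c_2\varepsilon^{-1/\nu}$. Hence $r\|\theta\|\ge c_3$ on $S_d(\varepsilon)$. These constants are positive and depend only on $\nu$.

The function $g(y,x)=\Pr(\rho\ge r\mid x)\mathbf 1\{|y|>1\}$ belongs to $\mathcal F(\varepsilon)$. Since $y$ and $\rho$ are conditionally independent given $x$, we have $P_\theta g=\Pr_\theta(\rho\ge r,\ |y|>1)$. Given $\rho$, the law of $y$ is $N(0,1+\rho^2\|\theta\|^2)$. Therefore $P_\theta g-Pg\ge c_4\varepsilon$ throughout the shell, for some $c_4=c_4(\nu)>0$. Thus $D_d(\varepsilon)\le4/c_4^2$.

**Example 4.** The model is star-shaped and testable, so it suffices to check (5.2). Fix $R$, and put $\varepsilon=R/n$ and $d=d(n)$. For large $n$, choose $t$ such that $h=\varepsilon$, and let $\pi$ be uniform over the cells $i$.

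The contribution of cell $i$ to $h$ gives $\varepsilon\ge t^2/[16(t+1/d)]$, so $t\to0$. Since $P_\theta g-Pg=t(g(i)-Pg)$,
$$v_0(\pi)\le t^2/(4\varepsilon)\le4(t+1/d)\to0.$$
Moreover, $\sigma_\theta=s\delta_i$ with $s\le2\varepsilon$, so
$$v_j(\pi)=(8\varepsilon)^{-j}(s^j-2^jd^{1-j})_+.$$
This is zero when $\varepsilon^jd^{j-1}\le1$. If $\liminf_n\log d/\log n\le1$, then along a subsequence each fixed $v_j$, $j\ge1$, is eventually zero. Since $v_j\le4^{-j}$, condition (5.2) holds.

Conversely, suppose $d\ge n^{1+c}$ eventually, for some $c>0$. Every alternative in the shell has $t\ge h/2>\varepsilon/4$. Hence $s\ge t-2/d\ge\varepsilon/8$ for large $n$. Taking $A$ to be the diagonal gives, for every prior,
$$v_j\ge64^{-j}-(4\varepsilon)^{-j}d^{1-j}.$$
The last term tends to zero if $(1+c)(j-1)>j$, so (5.2) fails.

Finally, take $d=\lceil n^{1+c}\rceil$. For the uniform prior above, $v_0,\dots,v_J$ all tend to zero whenever $(1+c)(J-1)<J$. Since $c$ can be arbitrarily small, no finite number of the terms $v_j$ suffices. ∎
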